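\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\dis}{\mathsf{dis}}
\newcommand{\pp}{\mathsf p}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\textsc{tv}}
\newcommand{\betau}{\beta_{\mathsf u}}
\newcommand{\betac}{\beta_{\mathsf c}}
\newcommand{\betas}{\beta_{\mathsf s}}
\newcommand{\thetas}{\theta_{\mathsf s}}
\newcommand{\thetar}{\theta_{\mathsf r}}
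\newcommand{\ar}{a_{\mathsf r}}
\newcommand{\mr}{m_{\mathsf r}}
\newcommand{\ka}{k_{\mathsf a}}
\newcommand{\kia}{k_{\mathsf{ia}}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\tO}{\tilde O}
\newcommand{\bs}{\mathbf s}

\title{Sharp mixing times for mean-field Potts and random-cluster dynamics from product initializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanca, Gheissari and Zhang identified the product initializations from which the mean-field Chayes--Machta dynamics and Potts Glauber dynamics mix in $O(\log n)$ and $O(n\log n)$ steps, at temperatures where worst-case mixing is exponentially slow. We determine the mixing time from all of these initializations, with its leading constant.

Away from the critical temperature, the Chayes--Machta dynamics exhibits cutoff whenever its mixing time has order $\log n$. In the disordered phase, the cutoff location depends on how close the dynamics comes to performing a critical percolation step. At the critical temperature there is no cutoff, because the two phases equilibrate at different times. For the Glauber dynamics we find the mixing time up to an additive $O(n)$, including from the uniform measure at low temperature. We give the critical initialization in closed form and confirm the predicted order $n$ for a start at the stable fixed point. The exception is the spinodal point $\beta=q$, where we show that the uniform initialization needs $\Theta(n^{4/3})$ steps.
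\end{abstract}

\section{Introduction}

A Markov chain that starts in the wrong mode of a multimodal distribution can need exponential time to find the other modes. One remedy is to start it from a random state, such as a sample from a product measure. This raises two questions: which product measures work, and for how long must the chain then be run?

For the Potts and random-cluster models on the complete graph, Blanca, Gheissari and Zhang~\cite{BGZ} answered the first question. They considered the Chayes--Machta (CM) dynamics started from an Erd\H os--R\'enyi graph, and the Glauber dynamics started from independent spins with one favored color. They found the initial parameters for which these chains mix in $O(\log n)$ and $O(n\log n)$ steps, and showed that the other parameters lead to slow mixing. The constants in their upper bounds are unspecified, and for special initializations they left the order of the mixing time open.

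In this paper we answer the second question. Sharp results for these models have so far concerned worst-case initializations or a single mode. Cutoff for the Glauber dynamics is known at high temperature~\cite{LLP,CDL} and for the Ising dynamics confined to one phase~\cite{DLP}. The limit profile of the high-temperature Ising dynamics was found in~\cite{KP}, and Jonasson~\cite{Jon} gave a general theory of mean-field chains with small steps near an attracting fixed point. Kim and Lee~\cite{KL} obtained sharp asymptotics for the exponentially large worst-case mixing time of the Potts Glauber dynamics. Blanca and Song~\cite{BSo} proved cutoff for the Swendsen--Wang dynamics when $\beta>q$, which lies outside the metastable window. For the mean-field CM dynamics, the order of the worst-case mixing time was studied in~\cite{BS,GLP}, and we know of no earlier cutoff result.

\subsection{Main results}

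The mean-field random-cluster measure $\mu$ gives a graph $X$ on $[n]$ weight $(\frac p{1-p})^{|E(X)|}q^{k(X)}$, where $p=\beta/n$, $q>2$ is real, and $k(X)$ is the number of components. A step of the CM dynamics~\cite{CM} activates each component independently with probability $1/q$. It then replaces the graph on the active vertices by a fresh random graph with edge probability $p$. The chain is reversible for $\mu$.

For integer $q\ge3$, the Potts measure $\pi$ gives a coloring in $[q]^n$ weight $e^{\beta/n}$ for each monochromatic pair of vertices. A step of the Glauber dynamics resamples the color of a uniformly chosen vertex from its conditional law. Set
\[
D(m)=\Big(1+(q-1)e^{\beta(1-qm)/(q-1)}\Big)^{-1}-m .
\]
The relevant thresholds are $\betau<\betac<\betas$. Here $\betau$ is the least $\beta$ for which $D$ has a zero in $(1/q,1)$, $\betac=\frac{2(q-1)}{q-2}\log(q-1)$, and $\betas=q$. Equilibrium is disordered below $\betac$ and ordered above it. We write $\pp\in\{\dis,\ord\}$ for a phase. At $\betac$, the disordered phase has limiting probability $\xi\in(0,1)$ under $\mu$.

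Given an initial distribution, let $d(t)$ be the total variation distance to equilibrium after $t$ steps, and let $\tmix(\epsilon)=\min\{t:d(t)\le\epsilon\}$. There is \emph{cutoff} if the leading order of $\tmix(\epsilon)$ does not depend on $\epsilon\in(0,1)$. We write $\Phi$ for the standard normal distribution function, and
\[
\langle x\rangle=\max\{|x|,n^{-1/2}\}.
\]

We begin with the CM dynamics for $\beta\in(\betau,\betas)$. Let $\alpha(\lambda)$ be the largest root of $1-x=e^{-\lambda x}$, and set
\[
r=1-\tfrac1q,\qquad \ka(\theta)=\tfrac1q+r\theta,\qquad \phi(\theta)=\ka(\theta)\,\alpha(\beta\ka(\theta)),\qquad I(\lambda)=\lambda-1-\log\lambda .
\]
Activating a giant component of density $\theta$ produces one of density about $\phi(\theta)$. The map $\phi$ has three fixed points $0<\theta_*<\thetar$. Let $a_*=\phi'(\theta_*)>1$ and $\ar=\phi'(\thetar)<1$, and define $\lambda_*$ by $\alpha(\lambda_*)=\theta_*$. The rate $I(\lambda)$ governs the tail of the finite component sizes in $G(n,\lambda/n)$. Put
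\[
I_\dis=I(\beta/q),\qquad I_\ord=I(\beta(1-\thetar)/q),\qquad I_1(\theta)=\min_{j\ge0}I\big(\beta\ka(\phi^j(\theta))\big)\quad(\theta<\theta_*).
\]
For the initialization $G(n,\lambda_0/n)$, let $\theta_0=\alpha(\lambda_0)$ and
\[
H=\frac{\log n}{\log(1/r)},\qquad J_*=\frac{\log(1/\langle\theta_0-\theta_*\rangle)}{\log a_*},\qquad J=J_*+\frac{\log(\sqrt n\langle\theta_0-\thetar\rangle)}{\log(1/\ar)} .
\]
Thus $H$ steps refresh all components. The giant needs $J_*$ activations to leave $\theta_*$, and $J$ activations in total to reach $\thetar$. Define
\begin{align*}
T_\ord&=\max\Big\{qJ,\ \frac H2,\ \Big(1-\frac{I(\lambda_0)}{I_\ord}\Big)H\Big\},\\
T_\dis(\theta)&=\max\Big\{\Big(1-\frac{I(\lambda_0)}{I_\dis}\Big)H,\ \ qJ_*+\Big(1-\frac{I_1(\theta)}{I_\dis}\Big)H,\ \ qJ_*+\frac{\log(\sqrt n\langle\lambda_0-\beta/q\rangle)}{\log(1/r)}\Big\}.
\end{align*}
The critical case also involves an explicit Gaussian mixture $Z_c$, given in~\eqref{eq:Z}. Let $c_*$ be the unique solution of $\Pr(Z_{c}>0)=1-\xi$.

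\begin{theorem}\label{thm:CM}
Let $q>2$, $\beta\in(\betau,\betas)$, $\epsilon\in(0,1)$ and $x\in\mathbb R$. Start the CM dynamics from $G(n,\lambda_0/n)$, where $\lambda_0\in[0,n]$ may depend on $n$.
\begin{enumerate}
\item If $\beta<\betac$ and $\lambda_0<\lambda_*-\omega(n^{-1/2})$, then $\tmix(\epsilon)=T_\dis(\theta_0)+o(\log n)$.
\item If $\beta=\betac$ and $\lambda_0=\lambda_*+c_*n^{-1/2}+o(n^{-1/2})$, then
\[
d\big(qJ+x\sqrt{q(q-1)J}\big)\longrightarrow(1-\xi)\,\Phi(-x).
\]
Moreover, let $\mathcal T=T_\ord$ if $Z_{c_*}>0$, and $\mathcal T=T_\dis((\theta_*+Z_{c_*}/\sqrt n)\vee0)$ otherwise. For every $\eta>0$, uniformly in $t$,
\[
\Pr(\mathcal T>t+\eta\log n)-o(1)\le d(t)\le\Pr(\mathcal T>t-\eta\log n)+o(1).
\]
There is no cutoff.
\item If $\beta>\betac$ and $\lambda_0>\lambda_*+\omega(n^{-1/2})$, then $\tmix(\epsilon)=T_\ord+o(\log n)$. If in addition $\theta_0$ is bounded away from $\thetar$, then $d\big(qJ+x\sqrt{q(q-1)J}\big)\to\Phi(-x)$.
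\end{enumerate}
\end{theorem}

These are exactly the three fast regimes of~\cite[Theorem 1.1]{BGZ}. For fixed $\lambda_0$ the formulas simplify. In item 3 with $\theta_0\ne\thetar$, cutoff occurs at $\frac{q\log n}{2\log(1/\ar)}$, with a window of order $\sqrt{\log n}$. In item 1 with $\lambda_0\ne\beta/q$, it occurs at
\[
\max\Big\{\frac12,\ 1-\frac{\min\{I(\lambda_0),I_1(\theta_0)\}}{I(\beta/q)}\Big\}\,\frac{\log n}{\log(q/(q-1))}.
\]
The first factor is $1/2$ for the empty graph. It equals $1$ whenever the orbit of the giant produces an exactly critical percolation step, which happens for a sequence of values of $\lambda_0$ increasing to $\lambda_*$.

We turn to the Glauber dynamics. As in~\cite{BGZ}, the initial law $\hat\nu^\otimes(m_0)$ picks a favored color uniformly at random. Each vertex independently receives that color with probability $m_0\in[1/q,1]$, and a uniform other color otherwise. For $\beta\in(\betau,\betas)$, the function $D$ has two zeros $m_*<\mr$ in $(1/q,1)$. For $\beta\ge\betas$ it has one such zero $\mr$, and we set $m_*=1/q$. Let $m_\dis=1/q$, $m_\ord=\mr$, and
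\[
\kappa=D'(m_*),\qquad\gamma_\pp=-D'(m_\pp),\qquad
\hat T_\pp=\frac1\kappa\log\frac1{\langle m_0-m_*\rangle}+\frac1{\gamma_\pp}\log\big(\sqrt n\langle m_0-m_\pp\rangle\big).
\]
At $\betac$ one has $m_*=\frac12$ and $\kappa=\frac{q\log(q-1)}{2(q-2)}-1$. There we set
\begin{equation}\label{eq:chat}
\hat\xi=\bigg(1+q\Big(\frac{q-\betac}{q-\betac/(q-1)}\Big)^{(q-2)/2}\bigg)^{-1},\qquad \hat c_*=\frac12\sqrt{1+\frac1\kappa}\ \Phi^{-1}(1-\hat\xi).
\end{equation}

\begin{theorem}\label{thm:Potts}
Let $q\ge3$ and $\epsilon\in(0,1)$. Start the Glauber dynamics from $\hat\nu^\otimes(m_0)$, where $m_0$ may depend on $n$.
\begin{enumerate}
\item If $\beta\in(\betau,\betac)$ and $m_0<m_*-\omega(n^{-1/2})$, then $\tmix(\epsilon)=n\hat T_\dis+O(n)$.
\item If $\beta=\betac$ and $m_0=\frac12+\hat c_*n^{-1/2}+o(n^{-1/2})$, then
\[
\tmix(\epsilon)=\tfrac12\Big(\frac1\kappa+\frac q{q-\betac}\Big)n\log n+O(n).
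\]
\item If $\beta\in(\betac,\betas)$ and $m_0>m_*+\omega(n^{-1/2})$, or if $\beta>\betas$ and $m_0$ is arbitrary, then $\tmix(\epsilon)=n\hat T_\ord+O(n)$.
\item Let $\beta=\betas$. If $m_0$ is bounded away from $1/q$, then $\tmix(\epsilon)=\frac n{\gamma_\ord}\log(\sqrt n\langle m_0-\mr\rangle)+O(n)$. If $m_0\to1/q$, then
\[
\tmix(\epsilon)=\frac{n\log n}{2\gamma_\ord}+\Theta\Big(\frac n{\max\{m_0-1/q,\ n^{-1/3}\}}\Big).
\]
\end{enumerate}
The implicit constants depend on $\epsilon$.
\end{theorem}

In particular, for $\beta>q$ the uniform initialization has cutoff at $\frac12(\frac q{\beta-q}+\frac1{\gamma_\ord})n\log n$. For fixed $m_0$ we also find the limit profile. Let
\[
\bs(m)=\big(m,\tfrac{1-m}{q-1},\dots,\tfrac{1-m}{q-1}\big),\qquad \mathbf e=\bs'(m),\qquad s_\pp=\bs(m_\pp).
\]
On the space $\mathbb H$ of vectors in $\mathbb R^q$ with zero sum, define the operators $\Gamma=\mathrm{diag}(s_\pp)-s_\pp s_\pp^{\mathsf T}$, $M=\mathrm{Id}-\beta\Gamma$ and $\Sigma=\Gamma M^{-1}$.

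\begin{theorem}\label{thm:profile}
In items 1, 3 and 4 of Theorem~\ref{thm:Potts}, let $m_0\ne m_*$ be fixed. Let $\pp$ be the equilibrium phase and $\gamma=\gamma_\pp$.
\begin{enumerate}
\item If $m_0=m_\pp$, then $d(xn)\to\|\cN(0,\Sigma-e^{-2xM}(\Sigma-\Gamma))-\cN(0,\Sigma)\|_\TV$ for every $x>0$.
\item Otherwise, let $A=\lim_{t\to\infty}e^{\gamma t}(m(t)-m_\pp)\ne0$, where $\dot m=D(m)$ and $m(0)=m_0$. For every $x\in\mathbb R$,
\[
d\Big(\frac{n\log n}{2\gamma}+xn\Big)\longrightarrow\big\|\overline{\cN}(Ae^{-\gamma x}\mathbf e,\Sigma)-\cN(0,\Sigma)\big\|_\TV ,
\]
where the bar averages the law over the color permutations that fix $s_\pp$.
\end{enumerate}
\end{theorem}

\begin{remark}
These theorems settle the two cases left open in~\cite[Remark 3]{BGZ}. At $m_0=\mr$, the limit in Theorem~\ref{thm:profile}(1) is positive and tends to zero as $x\to\infty$. So the mixing time is $\Theta(n)$ for small $\epsilon$, as predicted there. At $\theta_0=\thetar$, the CM dynamics still needs order $\log n$ steps. The two other fixed initializations that are faster than the generic order are $m_0=1/q$ and $\lambda_0=\beta/q$, for $\beta<\betac$.
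\end{remark}

\begin{remark}
Item 3 of~\cite[Theorem 1.2]{BGZ} includes $\beta=\betas$, where the saddle merges with $1/q$. By Theorem~\ref{thm:Potts}(4), an $O(n\log n)$ bound holds there if and only if $m_0-1/q=\Omega(1/\log n)$. The exponent $4/3$ also appears in~\cite{CDL}, for the worst-case mixing time at the other spinodal point $\betau$.
\end{remark}

We do not determine the CM cutoff window in item 1 of Theorem~\ref{thm:CM}, or in item 3 when $\theta_0\to\thetar$. We also do not determine the Glauber limit profile when $m_0\to m_*$.

\subsection{Proof outlines}

For each chain we define a set of typical states for each phase, and show that two copies started in the same set can be coupled in negligible time. The distance $d(t)$ is then determined by the probabilities of being typical at time $t$.

\subsubsection{The CM dynamics}
A typical graph has the correct giant and the correct number of trees of every size, up to polylogarithmic multiples of the standard deviations. Following~\cite{BS}, we match components of equal size and use isolated vertices to equalize the numbers of active vertices. Waiting for all unmatched components to disappear would cost order $\log n$ further steps. We instead stop after $O((\log\log n)^2)$ steps, and hide the remaining discrepancy in the fluctuations of one percolation step.

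Three effects can keep a graph atypical. The first is the giant, which moves only when activated, so its relaxation time has Gaussian fluctuations. The second is a bias in the counts of bounded components, which is visible for $H/2$ steps. The third comes from percolation steps with a rate $I$ smaller than the equilibrium rate $I_\pp$. Such a step creates about $n^{1-I/I_\pp}$ components of a size that is absent at equilibrium, and these take $(1-I/I_\pp)H$ steps to disappear.

\subsubsection{The Glauber dynamics}
Near an unstable fixed point, the noise is summarized by a Gaussian variable that acts as an initial condition for the deterministic flow. This mechanism is familiar for population processes; see~\cite{BCK}. Near a stable fixed point we use an Ornstein--Uhlenbeck limit, in the spirit of~\cite{KP,Jon}. At $\beta=q$ the linearization at the uniform point vanishes. There we control the gap between the two largest color classes directly.

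\section{Preliminaries}

The parameters $\beta,q$ are fixed, and constants $c,C>0$ may change from line to line. The notation $\tO$ hides powers of $\log n$, and $O_P,o_P$ denote bounds in probability. We write w.h.p.\ for ``with probability $1-o(1)$''. Times are rounded down. It suffices to prove each statement along a further subsequence of any given subsequence. We therefore assume, when convenient, that parameters converge in $[-\infty,\infty]$. Set
\[
K=\lceil\log^2n\rceil,\qquad w=\lceil(\log\log n)^2\rceil .
\]
A component is \emph{small} if it has at most $K$ vertices, and \emph{large} otherwise. Let $N_\ell(X)$ be the number of tree components of $X$ with $\ell$ vertices.

\subsection{The equilibrium measures}

Let $\xi_\dis$ equal $1$, $\xi$ or $0$ according as $\beta<\betac$, $\beta=\betac$ or $\beta>\betac$, and let $\xi_\ord=1-\xi_\dis$. Define $\hat\xi_\pp$ in the same way from $\hat\xi$.

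\begin{lemma}[\cite{BGJ,LL}; see {\cite[Lemma 2.1]{BGZ}}]\label{lem:eqRC}
Under $\mu$, with probability $\xi_\dis-o(1)$ all components have size $O(\log n)$. With probability $\xi_\ord-o(1)$, one has size $\thetar n+o(n)$ and the others have size $O(\log n)$.
\end{lemma}

Let $S$ be the vector of color proportions. On $\mathbb H$, the operator $\mathrm{diag}(\bs(m))-\bs(m)\bs(m)^{\mathsf T}$ has eigenvalue $\frac q{q-1}m(1-m)$ on $\mathbf e$. Its eigenvalue on the orthogonal complement is $\frac{1-m}{q-1}$. Hence the smallest eigenvalue of $M$ is $\gamma_\pp$, with eigenvector $\mathbf e$.

\begin{lemma}[\cite{EW}]\label{lem:eqP}
Under $\pi$, the vector $S$ is within $o(1)$ of a permutation of $s_\pp$ with probability $\hat\xi_\pp-o(1)$. If $\hat\xi_\pp>0$, then conditionally on $S$ being near $s_\pp$ we have $\sqrt n(S-s_\pp)\Rightarrow\cN(0,\Sigma)$.
\end{lemma}

Let us check the value of $\hat\xi$. By Stirling's formula, $\pi(S=s)$ is asymptotically proportional to $(\prod_is_i)^{-1/2}e^{-nF(s)}$, where $F(s)=\sum_i s_i\log s_i-\frac\beta2|s|^2$. At a minimizer, the Hessian of $F$ on $\mathbb H$ is $\Gamma^{-1}-\beta\,\mathrm{Id}$, and $\det\Gamma=q\prod_is_i$. So each global minimizer has weight proportional to $(\det M)^{-1/2}$. At $\betac$ we have $\mr=(q-1)/q$, which gives
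\begin{equation}\label{eq:gammas}
\gamma_\dis=\gamma_\ord=1-\betac/q .
\end{equation}
The other $q-2$ eigenvalues of $M$ at $s_\ord$ equal $1-\frac{\betac}{q(q-1)}$. This yields the formula in~\eqref{eq:chat}.

\subsection{Random graph preliminaries}

Define
\[
\rho_\ell(\lambda)=\frac{\ell^{\ell-2}}{\ell!}\lambda^{\ell-1}e^{-\lambda\ell}=\frac{c_\ell}\lambda e^{-\ell I(\lambda)},\qquad c_\ell=\frac{\ell^{\ell-2}e^{-\ell}}{\ell!}=\Theta(\ell^{-5/2}).
\]
Then $\sum_\ell\ell\rho_\ell(\lambda)=1-\alpha(\lambda)$. Writing $\alpha=\alpha(\lambda)$, we also set
\[
\chi(\lambda)=\sum_\ell\ell^2\rho_\ell(\lambda)=\frac{1-\alpha}{1-\lambda(1-\alpha)},\qquad\sigma^2(\lambda)=\frac{\alpha(1-\alpha)}{(1-\lambda(1-\alpha))^2}.
\]

\begin{lemma}\label{lem:RG}
Let $G\sim G(m,p')$ with $m\le n$ and $p'=O(1/n)$. Let $\lambda=mp'$, and let $L$ be the size of the largest component.
\begin{enumerate}
\item For $\ell\le K$, we have $\E N_\ell=m\rho_\ell(\lambda)+O(\ell^2)$ and $\mathrm{Var}\,N_\ell=O(\ell^2\,\E N_\ell)$. The expected number of small components that are not trees is $\tO(1)$.
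\item W.h.p.\ $L=\alpha(\lambda)m+o(n)$ and all other components have size $o(n)$. If $\lambda$ is bounded away from $1$, then with probability $1-O(1/n)$ the number of large components is $\mathbf 1\{\lambda>1\}$.
\item If $\lambda\ge1+\Omega(1)$, then $\E L=\alpha(\lambda)m+\tO(1)$ and $\E|L-\E L|=O(\sqrt n)$. Moreover $(L-\alpha(\lambda)m)/(\sigma(\lambda)\sqrt m)\Rightarrow\cN(0,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 2 is classical~\cite{Bol}, and the central limit theorem is in~\cite{BR}. For item 1, use
\[
\E N_\ell=\binom m\ell\ell^{\ell-2}(p')^{\ell-1}(1-p')^{\ell(m-\ell)+\binom\ell2-\ell+1},\qquad \E[N_\ell(N_\ell-1)]\le(1-p')^{-\ell^2}(\E N_\ell)^2 .
\]
A component that is not a tree contains a spanning tree and one more edge. The expected number of these with $\ell$ vertices is therefore $O(\ell^2p'\,\E N_\ell)=O(\ell^2)$. In item 3, outside an event of probability $O(1/n)$, the quantity $m-L$ is the total size of the small components. The moment bounds follow by summing item 1 over $\ell$.
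\end{proof}

We also use the classical fact that if $\lambda_0\to\infty$, then w.h.p.\ $G(n,\lambda_0/n)$ has a component of size $n-o(n)$ and all its other components are small~\cite{Bol}.

\subsection{The drift of the giant component}\label{sec:drift}

Let $\beta\in(\betau,\betas)$. Put $\kia(\theta)=(1-\theta)/q$ and $h(x)=x\alpha(\beta x)$, so that $\phi=h\circ\ka$. Define $\thetas$ by $\beta\ka(\thetas)=1$. The map $\phi$ is continuous and vanishes on $[0,\thetas]$. On $(\thetas,1]$ it is analytic, strictly increasing and strictly concave, with exactly the two fixed points $\theta_*<\thetar$; see~\cite[Section 2.3]{BGZ}.

For $\lambda=\beta x>1$, implicit differentiation gives $h'(x)=\alpha(\lambda)/(1-\lambda(1-\alpha(\lambda)))>1$. Hence
\begin{equation}\label{eq:ar}
r<\ar<1<a_* .
\end{equation}
At a fixed point $\theta$ of $\phi$ we have $\kia(\theta)=\ka(\theta)e^{-\beta\theta}$, and so
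\begin{equation}\label{eq:dual}
I(\beta\ka(\theta))=I(\beta\kia(\theta)).
\end{equation}
By Koenigs' theorem~\cite[Section 8]{Mil}, there are analytic functions $\psi_*$ and $\psi_{\mathsf r}$, defined near $\theta_*$ and $\thetar$, with
\[
\psi_*\circ\phi=a_*\psi_*,\qquad \psi_{\mathsf r}\circ\phi=\ar\psi_{\mathsf r}.
\]
Each vanishes at its fixed point and has derivative $1$ there. We restrict to neighborhoods on which the derivatives lie in $[\frac12,2]$, and fix $\delta_0>0$ much smaller than these neighborhoods.

Orbits starting in $[0,\theta_*)$ reach $0$ in a locally bounded number of steps, so $I_1$ is continuous on $[0,\theta_*)$. Since $I(\beta\ka(\cdot))$ increases on $[\thetas,1]$, we have $I_1\circ\phi=I_1$ just to the left of $\theta_*$. There $I_1$ is a continuous periodic function of $\log|\psi_*|$. Consequently,
\begin{equation}\label{eq:I1}
I_1(\theta)-I_1(\theta')\to0\quad\text{when }\theta,\theta'\uparrow\theta_*\text{ and }\frac{\theta_*-\theta}{\theta_*-\theta'}\to1 .
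\end{equation}

\section{Sharp mixing for the CM dynamics}\label{sec:CM}

Let $L_t$ be the size of the largest component of $X_t$. Let $\Lambda_t$ indicate that the largest component of $X_{t-1}$ is activated in step $t$. The $\Lambda_t$ are independent Bernoulli$(1/q)$ variables, and we set $B_t=\Lambda_1+\dots+\Lambda_t$. Let $A_t$ be the number of active vertices in step $t$, let $\lambda_t=\beta A_t/n$, and let $G_t$ be the graph sampled on those vertices. Set $G_0=X_0$. Finally, $R_t$ is the sum of the squared sizes of all components of $X_t$ but the largest.

Given a phase $\pp$, put
\[
\bar N_\ell=\frac{qn}\beta c_\ell e^{-\ell I_\pp},\qquad u_\ell=\sqrt{1+\bar N_\ell}.
\]
We will use two elementary facts. For $t\ge1$, $\ell\le K$ and $I\ge0$,
\begin{align}
A_t\rho_\ell(\lambda_t)&=\tfrac1q\bar N_\ell\,e^{\ell(I_\pp-I(\lambda_t))},\label{eq:mean}\\
ne^{-\ell I}/u_\ell&=\tO\big(n^{\max\{1/2,\,1-I/I_\pp\}}\big).\label{eq:tail}
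\end{align}
For~\eqref{eq:tail}, write $y=ne^{-\ell I_\pp}\le n$ and $\zeta=I/I_\pp$. Then $ne^{-\ell I}=n^{1-\zeta}y^\zeta$, and $y^\zeta/\sqrt{1+y}\le\max\{1,n^{\zeta-1/2}\}$.

\begin{definition}
The set $\cG^\pp_b$ of \emph{typical} graphs consists of those $X$ such that:
\begin{enumerate}
\item $|N_\ell(X)-\bar N_\ell|\le u_\ell\log^bn$ for all $\ell\le K$;
\item at most $\log^bn$ small components are not trees;
\item if $\pp=\dis$, there is no large component; if $\pp=\ord$, there is exactly one, and its size is within $\sqrt n\log^bn$ of $\thetar n$.
\end{enumerate}
\end{definition}

\subsection{Relaxation near a stable fixed point}

We first collect the concentration estimates that we need. The hidden powers of $\log n$ in the next two lemmas do not depend on $X_0$.

\begin{lemma}\label{lem:gen}
Fix $\delta>0$. W.h.p.\ the following hold for all $0\le s\le t\le K$ and $\ell\le K$.
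\begin{enumerate}
\item The number of $\ell$-vertex tree components of $G_s$ that survive to time $t$ is $U+\tO(\sqrt{1+U})$. Here $U=r^{t-s}A_s\rho_\ell(\lambda_s)$ for $s\ge1$, and $U=r^tN_\ell(X_0)$ for $s=0$. If $X_0\sim G(n,\lambda_0/n)$ with $\lambda_0$ bounded, one may also take $U=r^tn\rho_\ell(\lambda_0)$ for $s=0$.
\item No component survives for $H+w$ steps. For $s\ge1$, the graph $G_s$ has $\tO(1)$ small components that are not trees.
\item For $s\ge1$, if $\lambda_s\le1-\delta$ then $G_s$ has no large component. If $\lambda_s\ge1+\delta$, it has exactly one, of size $nh(A_s/n)+\tO(\sqrt n)$.
\item For $s\ge1$, $A_s=n\kia(L_{s-1}/n)+\Lambda_sL_{s-1}+\tO(\sqrt{R_{s-1}})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $A_s$, the graph $G_s$ satisfies Lemma~\ref{lem:RG}. Given $G_s$, each of its components survives to time $t$ independently with probability $r^{t-s}$. Given $X_{s-1}$ and $\Lambda_s$, the variance of $A_s$ is at most $R_{s-1}$. By the Chebyshev and Markov inequalities, each of the $O(K^3)$ estimates fails with probability at most $K^{-4}$, once the hidden powers are large enough. Some component survives $H+w$ steps with probability at most $(K+1)nr^{H+w}=o(1)$.
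\end{proof}

Suppose that $X_{s-1}$ has exactly one large component and $L_{s-1}/n\ge\thetas+\Omega(1)$. Since $\beta\kia\le\beta/q<1$, items 3 and 4 show that $X_s$ also has exactly one large component, and that
\begin{equation}\label{eq:step}
L_s=L_{s-1}\ \text{ if }\Lambda_s=0,\qquad L_s/n=\phi(L_{s-1}/n)+\tO(n^{-1/2})\ \text{ if }\Lambda_s=1 .
\end{equation}

\begin{lemma}\label{lem:relax}
Let $X_0$ be deterministic, and assume one of the following.
\begin{itemize}
\item $\pp=\dis$ and $L_0=o(n)$. In this case set $\Delta_t=\sqrt{r^tL_0}$.
\item $\pp=\ord$, $|L_0-\thetar n|\le\delta_0n$, and all other components are small. In this case set $\Delta_t=\ar^{B_t}|L_0-\thetar n|/\sqrt n$.
\end{itemize}
Then w.h.p., for all $t,\ell\le K$,
\begin{equation}\label{eq:relax}
N_\ell(X_t)-\bar N_\ell=r^t\big(N_\ell(X_0)-\bar N_\ell\big)+\tO\Big((1+\Delta_t)u_\ell+\sqrt{r^tN_\ell(X_0)}\Big).
\end{equation}
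In the first case no large component is created. In the second, $X_t$ has exactly one large component, and
\[
\tfrac14\Delta_t-\tO(1)\le|L_t-\thetar n|/\sqrt n\le4\Delta_t+\tO(1).
\]
\end{lemma}
\begin{proof}
We first show that w.h.p., for $1\le s\le K$,
\begin{equation}\label{eq:Idev}
|I(\lambda_s)-I_\pp|\le I_\pp/4\qquad\text{and}\qquad\sqrt n\,|I(\lambda_s)-I_\pp|=\tO(1+\Delta_{s-1}).
\end{equation}
In the ordered case, induction and~\eqref{eq:step} give $\psi_{\mathsf r}(L_t/n)=\ar^{B_t}\psi_{\mathsf r}(L_0/n)+\tO(n^{-1/2})$. This proves the claims about the large component. Then~\eqref{eq:Idev} follows from Lemma~\ref{lem:gen}(4) and~\eqref{eq:dual}, as $\delta_0$ is small.

In the disordered case, write $A_s-n/q=\sum_{\mathcal C}|\mathcal C|(\mathbf 1\{\mathcal C\text{ is active}\}-1/q)$. Let $O_s$ be the contribution of the surviving components of $X_0$. Then $\E O_s^2\le r^{s-1}nL_0$. So w.h.p.\ $\sum_sO_s^2=o(n^2)$, and $O_s=\tO(\sqrt n\Delta_{s-1})$ for all $s\le K$. The other components contribute $\tO(\sqrt n)$ as long as they are small. By induction, $\lambda_s=\beta/q+o(1)$, all new components are small, and~\eqref{eq:Idev} holds.

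Next, $r^{t-s}\Delta_{s-1}=O(\Delta_t)$ for $s\le t$ in both cases. In the ordered case this uses $\ar>r$ and $B_t-B_{s-1}\le t-s+1$. Also $\ell e^{\ell I_\pp/4}\sqrt{\bar N_\ell}=O(\sqrt n)$. Hence~\eqref{eq:mean} and~\eqref{eq:Idev} give
\[
r^{t-s}A_s\rho_\ell(\lambda_s)=r^{t-s}\bar N_\ell/q+\tO\big((1+\Delta_t)\sqrt{\bar N_\ell}\big).
\]
Apply Lemma~\ref{lem:gen}(1) and sum over $s$, using $\sum_{s=1}^tr^{t-s}/q=1-r^t$. This proves~\eqref{eq:relax}.
\end{proof}

\begin{corollary}\label{cor:typ}
For every $b$ there is $b'$ such that, from any $X_0\in\cG_b^\pp$, w.h.p.\ $X_t\in\cG_{b'}^\pp$ for all $t\le K$. For all large $b$, we have $\mu(\cG_b^\pp)\to\xi_\pp$.
\end{corollary}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:relax} and~\ref{lem:gen}(2). For the second, take $X_0\sim\mu$. By Lemma~\ref{lem:eqRC}, Lemma~\ref{lem:relax} applies with phase $\pp$ with probability $\xi_\pp-o(1)$. At time $K$, w.h.p.\ $\Delta_K+nr^K\le1$ and no component of $X_0$ remains. So $X_K$ is typical, and it has law $\mu$.
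\end{proof}

\subsection{Mixing from typical configurations}

The main result of this subsection reduces mixing to typicality.

\begin{proposition}\label{prop:sandwich}
Let $X_0\sim G(n,\lambda_0/n)$, let $b$ be large, and put $\bar d(t)=1-\sum_\pp\min\{\xi_\pp,\Pr(X_t\in\cG_b^\pp)\}$. Then, uniformly in $t$,
\[
d(t+2w+1)-o(1)\le\bar d(t)\le d(t)+o(1).
\]
\end{proposition}

The \emph{type} of a graph records the numbers $N_\ell$, together with the number of components in each isomorphism class of connected graphs that are not trees. We regard it as an integer vector, and write $e_\ell$ for the unit vector that corresponds to $N_\ell$.

The type of $X_t$ is a Markov chain, and the density of $X_0$ with respect to $\mu$ is a function of the type. By reversibility, the same is true of the density of $X_t$. Thus $d(t)$ equals the total variation distance between the laws of the types.

The next lemma shows that one percolation step hides small changes of type.

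\begin{lemma}\label{lem:hide}
Let $2\le\ell\le K$ and $G\sim G(m,\beta/n)$. Assume $m=\Omega(n)$ and $m\rho_\ell(\beta m/n)=\Omega(\bar N_\ell)$. Translating the type of $G$ by $\ell e_1-e_\ell$ changes its law by $\tO(1/u_\ell)$ in total variation.
\end{lemma}
\begin{proof}
We may assume $\bar N_\ell\ge1$. Let $p=\beta/n$, $\lambda=mp$ and $z_j=\frac{j^{j-2}}{j!}(\frac p{1-p})^{j-1}$. The probability of a type with $m$ vertices is proportional to $\prod_jz_j^{N_j}/N_j!$ times a function of the components that are not trees. Put $\nu_1=me^{-\lambda}$ and $\nu_\ell=z_\ell\nu_1^\ell=m\rho_\ell(\lambda)(1+O(\ell/n))$. The translation multiplies the probability by
\[
Y=\frac{N_\ell}{\nu_\ell}\prod_{i=1}^\ell\frac{\nu_1}{N_1+i}.
\]
The distance in question is $\E(1-Y)_+$. For $x,y\ge0$ we have $(1-xy)_+\le(1-x)_++(1-y)_+$. So the distance is at most
\[
\frac{\E|N_\ell-\nu_\ell|}{\nu_\ell}+\ell\,\frac{\E|N_1-\nu_1|+\ell}{\nu_1},
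\]
which is $\tO(1/u_\ell)$ by Lemma~\ref{lem:RG}(1).
\end{proof}

\begin{lemma}\label{lem:couple}
Fix $b$. Uniformly over $X_0,X_0'\in\cG_b^\pp$, the laws of the types of $X_{2w+1}$ and $X'_{2w+1}$ are $o(1)$ apart in total variation.
\end{lemma}
\begin{proof}
Let $E_t$ be the event that both copies lie in $\cG^\pp_{b'}$ up to time $t$. By Corollary~\ref{cor:typ}, $E_{2w+1}$ holds w.h.p.\ under any coupling.

In each step, pair up as many small components of the same type as possible. Paired components share an activation coin, and so do the two large components when $\pp=\ord$. Unpaired components use independent coins. Let $Q_t=L_t-L_t'$ if $\pp=\ord$, and $Q_t=0$ otherwise. On $E_t$, the squared sizes of the unpaired small components sum to $\tO(\sqrt n)$. Their total sizes in the two copies differ by $-Q_t$. Therefore
\begin{equation}\label{eq:AA}
A_{t+1}-A'_{t+1}=(\Lambda_{t+1}-1/q)Q_t+\zeta,\qquad\E[\zeta^2\mid X_t,X_t',\Lambda_{t+1}]=\tO(\sqrt n).
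\end{equation}

\emph{The first $w$ steps.} Couple the percolation steps so that the smaller random graph is an induced subgraph of the larger. Suppose $\pp=\ord$. On $E_{t+1}$, if $\Lambda_{t+1}=0$ then $Q_{t+1}=Q_t$. If $\Lambda_{t+1}=1$, then $|Q_{t+1}|$ is the difference of the sizes of two nested giants. By monotonicity and Lemma~\ref{lem:RG}(3), this difference has conditional mean $n|h(A_{t+1}/n)-h(A'_{t+1}/n)|+\tO(1)$.

By Hoeffding's inequality, both arguments of $h$ are $\ka(\thetar)+o(1)$ except with probability $n^{-2}$. At such points $h'=\ar/r+o(1)$. With~\eqref{eq:AA} this gives
\[
\E[|Q_{t+1}|;E_{t+1}]\le\big(r+\ar/q+o(1)\big)\,\E[|Q_t|;E_t]+\tO(n^{1/4}).
\]
Since $r+\ar/q<1$, w.h.p.\ $|Q_w|\le e^{-cw}\sqrt n$.

\emph{The next $w$ steps.} We now change the rule for the paired isolated vertices, of which there are $\Omega(n)$. First activate all other components as above. Then couple the two binomial numbers of active paired isolated vertices so as to make $A_{t+1}=A'_{t+1}$. Shifting such a binomial variable by $y$ changes its law by $O(|y|/\sqrt n)$. By~\eqref{eq:AA}, the step therefore fails with probability $O(|Q_t|/\sqrt n)+\tO(n^{-1/4})$.

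On success, use the same random graph in both copies. This does not increase $|Q_t|$, so w.h.p.\ all $w$ steps succeed. If $\pp=\ord$, then w.h.p.\ one of these steps activates the giants, and they are isomorphic from then on.

Let $\Psi_t$ be $\sum_{2\le\ell\le K}|N_\ell(X_t)-N_\ell(X_t')|/u_\ell$ plus the number of unpaired small components that are not trees. On $E_w$ we have $\Psi_w=\tO(1)$. In a successful step, only unpaired components that stay inactive contribute to $\Psi_{t+1}$. So $\E[\Psi_{t+1};\text{success}\mid X_t,X_t']\le r\Psi_t$, and w.h.p.\ $\Psi_{2w}\le e^{-cw}$. In particular, all components that are not trees are paired at time $2w$.

\emph{The last step.} Make $A_{2w+1}=A'_{2w+1}$ as before. The two inactive graphs have equally many vertices. Their types therefore differ by $\sum_{\ell\ge2}y_\ell(\ell e_1-e_\ell)$, for integers $y_\ell$ with $\sum_\ell|y_\ell|/u_\ell\le\Psi_{2w}$.

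W.h.p.\ $I(\lambda_{2w+1})=I_\pp+\tO(n^{-1/2})$, so Lemma~\ref{lem:hide} applies by~\eqref{eq:mean}. Total variation distance is invariant under translation. By the triangle inequality, the conditional laws of the two types after the percolation step are $\tO(\Psi_{2w})=o(1)$ apart.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sandwich}]
By Corollary~\ref{cor:typ}, the overlap between $\mu$ and the law of $X_t$ is at most $1-\bar d(t)+o(1)$. This is the second inequality. For the first, couple $X_t$ with $X'\sim\mu$ so that both lie in the same set $\cG_b^\pp$ with probability $1-\bar d(t)-o(1)$. Then apply Lemma~\ref{lem:couple}.
\end{proof}

\subsection{Getting away from the unstable fixed point}

From now on $X_0\sim G(n,\lambda_0/n)$. Let $t_1<t_2<\cdots$ be the times at which $\Lambda_t=1$, and let $t_0=0$. Define
\[
\chi_t=r^t\chi(\lambda_*)+(1-r^t)(1-\theta_*)\chi(\beta\kia(\theta_*)),\qquad v_t=\frac{a_*^2\chi_t}{q-1}+\ka(\theta_*)\,\sigma^2(\beta\ka(\theta_*)).
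\]
With $\mathsf N$ an independent standard normal variable, set
\begin{equation}\label{eq:Z}
Z_c=c\,\alpha'(\lambda_*)+\sqrt V\,\mathsf N,\qquad V=\sigma^2(\lambda_*)+\sum_{j\ge1}a_*^{-2j}\,v_{t_j-1}.
\end{equation}
The probability $\Pr(Z_c>0)=\E\,\Phi(c\alpha'(\lambda_*)/\sqrt V)$ increases continuously and strictly from $0$ to $1$. So $c_*$ is well defined. The variable $Z_c$ is the rescaled limit of a linear Gaussian chain of the kind introduced in~\cite{BGZ}. We need to follow this approximation for order $\log n$ steps.

\begin{lemma}\label{lem:saddle}
Suppose $\lambda_0\to\lambda_*$, and let $\tau$ be the first time with $|L_t/n-\theta_*|>\delta_0$. Then $B_\tau=J_*+O_P(1)$. W.h.p.\ there is exactly one large component up to time $\tau$, and $L_\tau/n=\phi^{B_\tau}(\Theta)$ for a random $\Theta$ with the following properties.
\begin{enumerate}
\item If $\sqrt n|\lambda_0-\lambda_*|\to\infty$, then $(\Theta-\theta_*)/(\theta_0-\theta_*)\to1$ in probability.
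\item If $\sqrt n(\lambda_0-\lambda_*)\to c$, then $\sqrt n(\Theta-\theta_*)\Rightarrow Z_c$. This variable is asymptotically independent of $(B_t-t/q)/\sqrt t$, for any $t=t(n)\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Stop the chain at $\tau\wedge K$, or earlier if an estimate of Lemma~\ref{lem:gen} fails. The latter has probability $o(1)$. Until the stopping time,~\eqref{eq:step} applies and all $\lambda_s$ are bounded away from $1$. By Lemma~\ref{lem:gen}(1)--(2),
\begin{equation}\label{eq:R}
R_t=r^tn\chi(\lambda_0)+\sum_{s=1}^tr^{t-s}A_s\chi(\lambda_s)+o(n)=O(n).
\end{equation}
Let $\Theta_j=L_{t_j}/n$ and $\eta_j=\psi_*(\Theta_j)-\psi_*(\phi(\Theta_{j-1}))$, with $\eta_j=0$ once the chain has been stopped. By~\eqref{eq:R} and Lemma~\ref{lem:RG}(3), $\E|\eta_j|=O(n^{-1/2})$ uniformly in $j$. Before stopping,
\[
W_j:=a_*^{-j}\psi_*(\Theta_j)=\psi_*(\Theta_0)+\sum_{i=1}^ja_*^{-i}\eta_i,\qquad\text{and}\qquad\E\sum_{i>j}a_*^{-i}|\eta_i|=O(a_*^{-j}n^{-1/2}).
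\]
In case 1, it follows that $W_j=(\theta_0-\theta_*)(1+o_P(1))$ uniformly in $j$.

In case 2, condition on the sequence $(\Lambda_t)$. For fixed $t$, equations~\eqref{eq:R}, \eqref{eq:mean} and~\eqref{eq:dual} give $R_t/n\to\chi_t$ in probability. By Lindeberg's theorem, $A_{t_j}$ is asymptotically normal given the past, with variance $\frac rq\,n\chi_{t_j-1}$. Recall that $h'(\ka(\theta_*))=a_*/r$. Together with Lemma~\ref{lem:RG}(3), this shows that $\sqrt n\,\eta_j$ converges, given the past, to $\cN(0,v_{t_j-1})$. Also $\sqrt n\,\psi_*(\Theta_0)\Rightarrow\cN(c\alpha'(\lambda_*),\sigma^2(\lambda_*))$.

By the tail bound above, $\sqrt nW_j\Rightarrow Z_c$ as $n\to\infty$ and then $j\to\infty$, and later changes in $\sqrt nW_j$ are negligible. The limit is approximated by functions of a bounded number of steps. This gives the asymptotic independence.

Since $Z_c\ne0$ almost surely, in both cases $|W_j|/\langle\theta_0-\theta_*\rangle$ is bounded above and below in probability for large $j$. As $\psi_*(\Theta_j)=a_*^jW_j$, the exit occurs after $J_*+O_P(1)$ activations. W.h.p.\ this is before time $K$. Take $\Theta=\psi_*^{-1}(W_{B_\tau})$.
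\end{proof}

If $\lambda_0$ is bounded away from $\lambda_*$, we set $\tau=0$ and $\Theta=\theta_0$.

\subsection{The time to become typical}

\begin{proposition}\label{prop:time}
Let $b$ be large, $\eta>0$ and $t=t(n)\le K$. On $\{\Theta<\theta_*\}$, put $\pp=\dis$ and $T=T_\dis(\Theta)$. On $\{\Theta>\theta_*\}$, put $\pp=\ord$ and $T=T_\ord$. W.h.p.\ the following hold.
\begin{enumerate}
\item $X_t$ is not typical for the phase other than $\pp$.
\item $X_t\in\cG_b^\pp$ if $t\ge T+\eta\log n$, and $X_t\notin\cG_b^\pp$ if $t\le T-\eta\log n$.
\item If $\pp=\ord$ and $\theta_0$ is bounded away from $\thetar$, then $X_t\in\cG_b^\ord$ if $B_t\ge J$, and $X_t\notin\cG_b^\ord$ if $B_t\le J-w$.
\end{enumerate}
\end{proposition}
\begin{proof}
Condition on the history up to time $\tau$. Outside a set of histories of probability $o(1)$, the conclusions of Lemma~\ref{lem:gen} still hold w.h.p., and
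\[
|B_\tau-J_*|\le\log\log n,\qquad \tau=qJ_*+o(\log n).
\]
It suffices to treat a sequence of such histories along which $L_\tau/n$ converges to some $\theta\ne\theta_*$. Item 1 will be clear in each case from the evolution of $L_t$. Two observations provide the lower bounds.

\smallskip
(D1) Suppose $I(\lambda_s)\le I+o(1)$ for a constant $I<I_\pp$, and $s\le t\le s+(1-I/I_\pp)H-\eta\log n$. Then $X_t\notin\cG_b^\pp$. Indeed, for $\ell=\lceil\log n/I_\pp\rceil$ we have $\bar N_\ell=O(1)$. On the other hand, Lemma~\ref{lem:gen}(1) gives $N_\ell(X_t)\ge r^{t-s}n^{1-I/I_\pp-o(1)}\ge n^{c\eta}$.

\smallskip
(D2) In the setting of Lemma~\ref{lem:relax}, suppose that $\pp=\ord$ or that $X_0$ has no large component. If $r^t|N_\ell(X_0)-\bar N_\ell|\ge n^{1/2+\Omega(1)}$ for a fixed $\ell$, then $X_t\notin\cG_b^\pp$. Indeed, if $X_t$ were typical then $\Delta_t=\tO(1)$, and~\eqref{eq:relax} would give a contradiction.

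\medskip
\emph{The ordered side, with $\theta_0$ bounded away from $\thetar$.} Here $\theta\ne\thetar$. Since $\phi$ is strictly increasing, there is a fixed $j$ with $0<|\phi^j(\theta)-\thetar|<\delta_0$. Let $\tau_1$ be the time of the $j$th activation of the giant after $\tau$. By~\eqref{eq:step}, for $t\le\tau_1$ the density $L_t/n$ is bounded away from $0$ and from $\thetar$. Also $B_t<J-w$ at those times.

Apply Lemma~\ref{lem:relax} from time $\tau_1$. It gives $\Delta_{t-\tau_1}=\ar^{B_t-J+O(\log\log n)}$. If $B_t\le J-w$, this exceeds every power of $\log n$, so the giant has an atypical size.

If $B_t\ge J$, then $\Delta_{t-\tau_1}=\tO(1)$. By~\eqref{eq:ar} we have $J-J_*\ge H/2-O(1)$, so at least $(\frac12-o(1))H$ activations of the giant have occurred since $\tau_1$. As $q>2$, w.h.p.\ they take more than $H+w$ steps. Then no component of $X_{\tau_1}$ remains and $nr^{t-\tau_1}\le1$, so $X_t$ is typical by~\eqref{eq:relax}. This proves item 3. Item 2 follows, because $T_\ord=qJ$ for large $n$.

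\medskip
\emph{The ordered side, with $\theta_0\to\thetar$.} Apply Lemma~\ref{lem:relax} from time $0$, with $\Delta_0=\sqrt n|\theta_0-\thetar|+O_P(1)$. If $t\ge T_\ord+\eta\log n$, then $\Delta_t=\tO(1)$. Also $r^t(N_\ell(X_0)+\bar N_\ell)=\tO(u_\ell)$ for all $\ell\le K$, by Lemma~\ref{lem:gen}(1) and~\eqref{eq:tail}. So $X_t$ is typical.

For the lower bound, we treat the three terms of $T_\ord$ in turn. If $t\le qJ-\eta\log n$, then $\Delta_t\ge n^{c\eta}$ and the giant is atypical. For the other two terms, let $\lambda_\infty=\lim\lambda_0>1$, so that $\alpha(\lambda_\infty)=\thetar$. Then $I(\lambda_\infty)=I(\lambda_\infty(1-\thetar))$, and
\[
\beta(1-\thetar)/q<\lambda_\infty(1-\thetar)<1 .
\]
Hence $I(\lambda_\infty)<I_\ord$, and (D1) with $s=0$ covers the third term. It also follows that $N_\ell(X_0)\ge2\bar N_\ell$ for a large fixed $\ell$, so (D2) covers the term $H/2$.

\medskip
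\emph{The disordered side.} Here $I_1(\Theta)=I_1(\theta)+o(1)$, by Section~\ref{sec:drift}. Assume $\lambda_0\to\lambda_\infty$. Let $j$ be least with $\phi^j(\theta)=0$. Let $\tau_1$ be the time of the $j$th activation of the largest component after $\tau$, with $\tau_1=0$ if $\theta=0$. Then $\tau_1=\tau+O_P(1)$.

Apply Lemma~\ref{lem:RG}(2) and Chebyshev's inequality to these $O_P(1)$ steps. They show that $L_t/n$ follows the orbit of $\theta$ up to $o(1)$, while all other components have size $o(n)$. Thus $X_t$ is atypical for $t<\tau_1$, and $L_{\tau_1}=o(n)$.

Steps with $\Lambda_s=0$ have $\lambda_s\le\beta/q+o(1)$. Steps with $\Lambda_s=1$ and $s\le\tau$ have $I(\lambda_s)\ge I(\beta\ka(\theta))-o(1)$. So if $\theta>0$, then
\begin{equation}\label{eq:minI}
\min_{1\le s\le\tau_1}I(\lambda_s)=I_1(\theta)+o(1),
\end{equation}
and this value is attained, up to $o(1)$, at a time $s=\tau_1-O_P(1)$. Now (D1) gives the lower bounds that correspond to the first two terms of $T_\dis$. (If $\theta=0$, the second term is $o(\log n)$.)

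Suppose first that $I(\lambda_\infty)=0$ or $I_1(\theta)=0$. Then $T=\tau_1+H+o(\log n)$, and the lower bound is complete. For $t\ge\tau_1+H+w$, no component of $X_{\tau_1}$ remains. Lemma~\ref{lem:relax}, applied from time $\tau_1$, has $\Delta_{t-\tau_1}\le1$ and shows that $X_t$ is typical.

Otherwise all $\lambda_s$ with $s\le\tau_1$ are bounded away from $1$. Every large component created so far then has size $\Omega(n)$, so $X_{\tau_1}$ has no large component. It has $\tO(1)$ components that are not trees, and Lemma~\ref{lem:relax} applies from time $\tau_1$ with $\Delta=\tO(1)$.

If $\lambda_\infty\ne\beta/q$, the third term of $T_\dis$ is $qJ_*+H/2+O(1)$. By Lemma~\ref{lem:gen}(1) and~\eqref{eq:minI},
\[
N_\ell(X_{\tau_1})=\tO\big(1+\bar N_\ell+r^{\tau_1}ne^{-\ell I(\lambda_0)}+ne^{-\ell(I_1(\theta)-o(1))}\big).
\]
Here we used that $n\rho_\ell(\lambda_0)=O(\bar N_\ell)$ when $\lambda_0\le\beta/q$. By~\eqref{eq:tail}, for $t\ge T+\eta\log n$ we get $r^{t-\tau_1}(N_\ell(X_{\tau_1})+\bar N_\ell)=\tO(u_\ell)$. So $X_t$ is typical.

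If $\lambda_\infty=\beta/q$, then $\tau_1=0$. Expanding $\rho_\ell$ about $\beta/q$ as in the proof of Lemma~\ref{lem:relax} gives
\[
N_\ell(X_0)-\bar N_\ell=\tO\big(\sqrt n\langle\lambda_0-\beta/q\rangle u_\ell\big).
\]
Again~\eqref{eq:relax} shows that $X_t$ is typical for $t\ge T+\eta\log n$.

It remains to prove the lower bound for the third term. If $\theta=0$, then $N_1(X_0)-\bar N_1=n(e^{-\lambda_0}-e^{-\beta/q})+\tO(\sqrt n)$, and (D2) applies with $\ell=1$. If $\theta>0$, then $\phi^{j-1}(\theta)\in(0,\thetas]$, so $\lambda_{\tau_1}$ converges to a point of $(\beta/q,1]$. By~\eqref{eq:mean}, $N_\ell(X_{\tau_1})\ge2\bar N_\ell$ for a large fixed $\ell$. Then (D2) applies from time $\tau_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:CM}}

\begin{proof}
In item 1, Lemma~\ref{lem:saddle} and~\eqref{eq:I1} show that w.h.p.\ $\Theta<\theta_*$ and $T_\dis(\Theta)=T_\dis(\theta_0)+o(\log n)$. In item 3, w.h.p.\ $\Theta>\theta_*$. Both mixing time estimates then follow from Propositions~\ref{prop:sandwich} and~\ref{prop:time}.

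Let $t=qJ+x\sqrt{q(q-1)J}+O(w)$, where $J=\Theta(\log n)$. By the central limit theorem, $\Pr(B_t\ge J)$ and $\Pr(B_t>J-w)$ both tend to $\Phi(x)$. Proposition~\ref{prop:time}(3) now gives the profile in item 3.

In item 2, $\Pr(\Theta>\theta_*)\to1-\xi$ by the choice of $c_*$. Hence $\Pr(X_t\in\cG_b^\pp)\le\xi_\pp+o(1)$ for both phases and all $t\le K$. It follows that $\bar d(t)$ equals the probability that $X_t$ is atypical, up to $o(1)$. Couple $\sqrt n(\Theta-\theta_*)$ with $Z_{c_*}$ so that their difference tends to zero in probability. Then~\eqref{eq:I1} and the two propositions give the bounds in terms of $\mathcal T$ for $t\le K$. Larger $t$ are covered because $d$ is nonincreasing.

Finally, $T_\dis\le qJ_*+H$, whereas $qJ\ge qJ_*+qH/2-O(1)$. As $q>2$, the disordered branch is typical well before the window around $qJ$. The asymptotic independence in Lemma~\ref{lem:saddle} then gives the profile $(1-\xi)\Phi(-x)$. Thus $\tmix(\epsilon)\sim qJ$ for $\epsilon<1-\xi$, while $\tmix(\epsilon)\le qJ_*+H+o(\log n)$ for $\epsilon>1-\xi$. So there is no cutoff.
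\end{proof}

\section{The Potts Glauber dynamics}\label{sec:Potts}

\subsection{Preliminaries for the Glauber dynamics}

Let $S_j$ be the proportions vector after $j$ steps, and write $S(t)=S_{\lfloor tn\rfloor}$. Both $\pi$ and the law of the chain are invariant under permutations of the vertices and of the colors. So $d$ equals the distance between the laws of the proportions vectors modulo color permutations. We may therefore take the favored color to be $1$. Then $\sqrt n(S_0-\bs(m_0))$ is a centered and rescaled multinomial vector.

Set $g_i(s)=e^{\beta s_i}/\sum_ke^{\beta s_k}$ and $f(s)=g(s)-s$. From $s$, the chain recolors a vertex from $i$ to $k$ with probability $s_ig_k(s)(1+O(1/n))$. Therefore
\[
\E[S_{j+1}-S_j\mid S_j]=f(S_j)/n+O(n^{-2}).
\]
Let $\mathsf F_t$ be the flow of $f$. By Azuma's and Gronwall's inequalities, on bounded time intervals $S(t)$ stays within any fixed distance of $\mathsf F_t(S_0)$ with probability $1-e^{-\Omega(n)}$. We call this the \emph{fluid limit}.

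The function $D(m)+m$ is logistic, hence convex and then concave. This gives $\gamma_\ord>0$ for $\beta>\betau$, and $\kappa>0$ for $\beta>\betau$ with $\beta\ne q$; see also~\cite[Section 4]{BGZ}. Also $\gamma_\dis=1-\beta/q$. Write $s^\perp=s-\bs(s_1)$. By convexity and symmetry,
\begin{equation}\label{eq:f1}
f_1(s)\le D(s_1),\qquad f_1(s)=D(s_1)+O(|s^\perp|^2).
\end{equation}
The segment $\{s^\perp=0\}$ is invariant under the flow. At a zero $m$ of $D$, the Jacobian of $f$ at $\bs(m)$ is symmetric on $\mathbb H$. It has eigenvalue $D'(m)$ on $\mathbf e$, and eigenvalue $\beta\frac{1-m}{q-1}-1$ on the orthogonal complement. The latter is negative at the stable points, and also at $m_*$ when $\beta<q$. Near these points,
\begin{equation}\label{eq:perp}
\E\big[|S_{j+1}^\perp|^2\mid S_j\big]\le(1-c/n)|S_j^\perp|^2+C/n^2 .
\end{equation}
Elsewhere the same bound holds with $1+C/n$ in place of $1-c/n$.

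\subsection{Mixing near a stable fixed point}

In this subsection $s_\pp$ is stable and $\gamma=\gamma_\pp$. Let $Y$ be the Ornstein--Uhlenbeck process on $\mathbb H$ with drift $-MY$ and diffusion matrix $2\Gamma$. Its stationary law is $\cN(0,\Sigma)$.

\begin{lemma}\label{lem:OU}
Suppose that two copies of the chain satisfy $\sqrt n(S_0-s_\pp)\Rightarrow Y_0$ and $\sqrt n(S_0'-s_\pp)\Rightarrow Y_0'$. For every $t>0$, the total variation distance between the laws of $S(t)$ and $S'(t)$ converges to the distance $\mathsf d(t)$ between the laws of $Y_t$ and $Y_t'$.
\end{lemma}
\begin{proof}
Near $s_\pp$, the increment of $nS$ has covariance $2\Gamma+o(1)$. The standard diffusion approximation~\cite[Section 7.4]{EK} gives $\sqrt n(S(t)-s_\pp)\Rightarrow Y_t$. The lower bound follows from the lower semicontinuity of total variation distance.

For the upper bound, fix $0<t'<t$. Combine a maximal coupling of $Y_{t'}$ and $Y'_{t'}$ with the weak convergence. For some $\delta_n\to0$ with $n\delta_n\to\infty$, this gives a coupling under which, with probability $1-\mathsf d(t')-o(1)$,
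\[
\sqrt n\,|S(t')-S'(t')|\le\delta_n\qquad\text{and}\qquad\sqrt n\,|S(t')-s_\pp|\le\delta_n^{-1/4}.
\]
From such a pair of states, run $k=\delta_nn$ further steps. By Gronwall's inequality, $\E|S_j-s_\pp|^2=O(\delta_n^{-1/2}/n)$ throughout, in each copy.

Compare each copy with the random walk that recolors from $i$ to $i'$ with the fixed probability $s_{\pp,i}s_{\pp,i'}$. The transition probabilities differ by $O(|S_j-s_\pp|+1/n)$, and those of the walk are bounded below. So the relative entropy of the $k$-step path with respect to that of the walk is $O(\delta_n^{1/2})$. By Pinsker's inequality, we may replace both copies by walks at a cost of $o(1)$.

The walk is aperiodic on the lattice of color counts. A shift by a lattice vector $y$ changes its $k$-step law by $O(|y|/\sqrt k)$, which here is $O(\delta_n^{1/2})$. Hence the distance at time $t$ is at most $\mathsf d(t')+o(1)$. Let $t'\uparrow t$; the function $\mathsf d$ is continuous on $(0,\infty)$.
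\end{proof}

Let $\cB^\pp_B$ be the set of vectors within $B/\sqrt n$ of a permutation of $s_\pp$. Put
\[
\hat d_B(t)=1-\sum_\pp\min\{\hat\xi_\pp,\Pr(S(t)\in\cB_B^\pp)\}.
\]

\begin{corollary}\label{cor:sandwichP}
For every $\eta>0$ and all sufficiently large $B$, there is $C$ such that for large $n$ and all $t$,
\[
d((t+C)n)-\eta\le\hat d_B(t)\le d(tn)+\eta .
\]
\end{corollary}
\begin{proof}
Argue as for Proposition~\ref{prop:sandwich}. Lemma~\ref{lem:eqP} replaces Corollary~\ref{cor:typ}. Lemma~\ref{lem:OU} replaces Lemma~\ref{lem:couple}, since $\mathsf d(C)\to0$ as $C\to\infty$, uniformly over $|Y_0|,|Y_0'|\le B$.
\end{proof}

\begin{lemma}\label{lem:sink}
If $S_0$ is deterministic and sufficiently close to $s_\pp$, then for all $t\le n$,
\begin{align}
\E|S(t)-s_\pp|^2&\le C\big(e^{-2\gamma t}|S_0-s_\pp|^2+n^{-1}\big),\label{eq:up}\\
\E\big|S_1(t)-m_\pp-e^{-\gamma t}(S_1(0)-m_\pp)\big|&\le C\big(e^{-\gamma t}|S_0-s_\pp|^2+n^{-1/2}\big),\label{eq:lin}
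\end{align}
where $S_1(t)$ is the first coordinate of $S(t)$.
\end{lemma}
\begin{proof}
By the fluid limit and a union bound, the chain stays in a small ball around $s_\pp$ for $n^2$ steps, except with probability $e^{-\Omega(n)}$. In that ball, $y=|s-s_\pp|$ satisfies $(s-s_\pp)\cdot f(s)\le-\gamma y^2+Cy^3$. For large $C_1$ and a small enough ball, the $C^2$ function $U=y^2+C_1y^3$ therefore satisfies $\nabla U\cdot f\le-2\gamma U$. Hence
\[
\E[U(S_{j+1})\mid S_j]\le(1-2\gamma/n)U(S_j)+C/n^2,
\]
which gives~\eqref{eq:up}.

By~\eqref{eq:f1}, $f_1(s)=-\gamma(s_1-m_\pp)+O(y^2)$. Solve the resulting linear recursion for the first coordinate. The martingale term has variance $O(1/n)$. By~\eqref{eq:up}, the quadratic terms contribute $O(e^{-\gamma t}|S_0-s_\pp|^2+1/n)$ in expectation.
\end{proof}

Call a compact subset $\mathcal K$ of the basin of $s_\pp$ \emph{admissible} if $|\mathsf F_t(s)_1-m_\pp|\ge ce^{-\gamma t}$ for all $s\in\mathcal K$ and $t\ge0$. One example is $\bs(\mathcal I)$, where $\mathcal I$ is a compact interval in the basin of $m_\pp$ for $\dot m=D(m)$ and $m_\pp\notin\mathcal I$.

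\begin{corollary}\label{cor:arrive}
Let $\eta>0$ and $B\ge B_0(\eta)$, and let $S_0$ be within $o(1)$ of an admissible set $\mathcal K$. There is $C=C(\mathcal K,\eta,B)$ such that, for large $n$,
\[
\Pr(S(t)\in\cB_B^\pp)\ \begin{cases}\ge1-\eta&\text{if }\ \frac{\log n}{2\gamma}+C\le t\le n,\\[2pt] \le\eta&\text{if }\ t\le\frac{\log n}{2\gamma}-C.\end{cases}
\]
W.h.p.\ the chain stays away from all other stable points until time $n$.
\end{corollary}
\begin{proof}
Use the fluid limit up to a large constant time $t_1$. The flow satisfies $|\mathsf F_t(s)-s_\pp|\le Ce^{-\gamma t}$ on $\mathcal K$, by the function $U$ above. So w.h.p.\ $|S(t_1)-s_\pp|\le Ce^{-\gamma t_1}$ and $|S_1(t_1)-m_\pp|\ge ce^{-\gamma t_1}$. The first bound now follows from~\eqref{eq:up}. For the second, apply~\eqref{eq:lin} from time $t_1$. The main term is at least $ce^{-\gamma t}$ in absolute value, and the mean error is $O(e^{-\gamma t_1}e^{-\gamma t}+n^{-1/2})$.
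\end{proof}

\subsection{Getting away from the unstable fixed point}

For $\beta\ge q$ we need admissible sets that leave the segment $\{s^\perp=0\}$. When $s_1$ is a largest coordinate, write $z_i=s_1-s_i$. The \emph{top gap} is $z=\min_{i\ge2}z_i$. For general $s$ it is defined by permuting the colors.

\begin{lemma}\label{lem:gap}
Let $\beta\ge q$, and let $s_1$ be a largest coordinate of $s$. Then $f_1-f_i\ge-Cz_i^2$ for all $i$. There is $\delta_1\in(0,0.1)$ such that
\begin{equation}\label{eq:gap}
f_1-f_i\ge cz^2\qquad\text{whenever }z\le2\delta_1\text{ and }z_i\le1.2z .
\end{equation}
For every $\delta>0$, the set $\mathcal K_\delta=\{s:\ s_1\le0.6,\ s_1-s_i\ge\delta\text{ for all }i\ge2\}$ is admissible for $s_\ord$.
\end{lemma}
\begin{proof}
We have $f_1-f_i=g_1(1-e^{-\beta z_i})-z_i$, and $g_1\ge(1+(q-1)e^{-\beta z})^{-1}\ge1/q$. This gives the first bound. If $z_i\le1.2z$, it also gives
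\[
f_1-f_i\ge z_i\Big[\frac\beta q\Big(1+\beta\big(\tfrac{q-1}qz-\tfrac12z_i\big)+O(z^2)\Big)-1\Big].
\]
Since $\frac{q-1}q\ge\frac23>0.6$, the bound~\eqref{eq:gap} follows.

The flow is the gradient flow of $\frac12|s|^2-\frac1\beta\log\sum_ie^{\beta s_i}$, so its limit points are zeros of $f$. By~\eqref{eq:gap}, the top gap of a trajectory from $\mathcal K_\delta$ never falls below $\min\{\delta,\delta_1\}$. At a zero of $f$, the ratio $e^{\beta s_i}/s_i$ does not depend on $i$, so the coordinates take at most two values. A zero with positive top gap in the first coordinate is therefore $\bs(m)$ with $m>1/q$ and $D(m)=0$. That is, it equals $s_\ord$.

Finally, $\mr$ increases with $\beta$, so $\mr\ge(q-1)/q>0.6$. By~\eqref{eq:f1}, $\mathsf F_t(s)_1$ is at most the solution of $\dot m=D(m)$ started from $0.6$. This solution is at most $\mr-ce^{-\gamma_\ord t}$.
\end{proof}

\begin{lemma}\label{lem:escape}
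Let $\beta>\betau$ with $\beta\ne q$. Suppose that $m_0\to m_*$ and $\sqrt n(m_0-m_*)\to c\in[-\infty,\infty]$. For every $\eta>0$ there is $\delta>0$ such that, at time $\frac1\kappa\log(\delta/\langle m_0-m_*\rangle)$, the following holds for large $n$.
\begin{enumerate}
\item If $\beta>q$, then with probability at least $1-\eta$ the chain is in a permutation of a fixed admissible set for $s_\ord$.
\item If $\beta<q$, let $v=m_*(1-m_*)(1+1/\kappa)$. The chain is within $o(1)$ of a fixed admissible set for $s_\ord$ with probability at least $\Phi(c/\sqrt v)-\eta$. It is within $o(1)$ of one for $s_\dis$ with probability at least $\Phi(-c/\sqrt v)-\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho=\langle m_0-m_*\rangle$ and $a=1+\kappa/n$, and let $j_0$ be the number of steps in the stated time. Then $a^{j_0}\rho\to\delta$. Stop the chain if it leaves a small fixed ball around $\bs(m_*)$.

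If $\beta>q$, let $y_j=S_j-\bs(1/q)$; the Jacobian of $f$ at $\bs(1/q)$ is $\kappa\,\mathrm{Id}$. If $\beta<q$, let $y_j$ be the first coordinate of $S_j$ minus $m_*$. In that case~\eqref{eq:perp} gives $\E|S_j^\perp|^2=O(1/n)$ before stopping. It also gives $\max_{j\le j_0}|S_j^\perp|=o_P(1)$, by the maximal inequality for nonnegative supermartingales. In both cases, using~\eqref{eq:f1} in the second,
\[
y_{j+1}=ay_j+\eta_{j+1}+O(|y_j|^2/n).
\]
Here $\eta_{j+1}$ is a martingale increment of size $O(1/n)$, plus a term whose absolute value has mean $O(n^{-2})$. We set it to zero after stopping.

Put $W_j=y_0+\sum_{i\le j}a^{-i}\eta_i$. By Doob's inequality, $\sup_j|W_j-y_0|=O_P(n^{-1/2})$, and the contribution of the steps after $tn$ is $O_P(e^{-\kappa t}n^{-1/2})+o_P(n^{-1/2})$.

Let $\Gamma_*=\mathrm{diag}(\bs(m_*))-\bs(m_*)\bs(m_*)^{\mathsf T}$, and suppose $c$ is finite. The initial fluctuation of $\sqrt nS$ has covariance $\Gamma_*$. By the martingale central limit theorem, the noise adds an independent Gaussian with covariance $2\Gamma_*\int_0^\infty e^{-2\kappa t}dt=\Gamma_*/\kappa$. So $\sqrt nW_{j_0}$ converges to $\cN(c\,\mathbf e,(1+1/\kappa)\Gamma_*)$ if $\beta>q$, and to $\cN(c,v)$ if $\beta<q$. If $c$ is infinite, then $W_{j_0}/\rho$ converges in probability to $\mathbf e$ or to $\pm1$, respectively.

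In all cases there is $B$, independent of $\delta$, such that with probability at least $1-\eta/2$:
\begin{itemize}
\item $\sup_j|W_j|\le B\rho$;
\item the top gap of $W_{j_0}$ (if $\beta>q$), or $|W_{j_0}|$ (if $\beta<q$), is at least $\rho/B$.
\end{itemize}
On this event, as long as $|y_i|\le2Ba^i\rho$ for $i<j$,
\[
|y_j-a^jW_j|\le\frac Cn\sum_{i<j}a^{j-1-i}B^2a^{2i}\rho^2\le CB^2(a^j\rho)^2 .
\]
Take $\delta$ much smaller than $B^{-3}$. By induction the bound holds up to $j_0$, the chain is not stopped, and $y_{j_0}=a^{j_0}W_{j_0}+O(B^2\delta^2)$.

If $\beta>q$, it follows that $S_{j_0}$ lies in a permutation of $\mathcal K_{\delta/2B}$. If $\beta<q$, then $y_{j_0}$ has the sign of $W_{j_0}$, and $\delta/2B\le|y_{j_0}|\le3B\delta$. So $S_{j_0}$ is within $o(1)$ of an admissible segment on the corresponding side of $m_*$.
\end{proof}

\subsection{Escaping the degenerate fixed point at \texorpdfstring{$\beta=\betas$}{beta = beta s}}

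\begin{lemma}\label{lem:spin}
Let $\beta=q$ and $m_0\to1/q$, and put $\rho=\max\{m_0-1/q,n^{-1/3}\}$. Let $\tau$ be the first step at which the top gap is at least $\delta_1$. For every $\eta>0$ there is $C$ such that $n/(C\rho)\le\tau\le Cn/\rho$ with probability at least $1-\eta$, for large $n$.
\end{lemma}
\begin{proof}
\emph{Lower bound.} We have $|f(s)|\le C|s-\bs(1/q)|^2$, and w.h.p.\ $|S_0-\bs(1/q)|\le2\rho$. Run the chain for $\zeta n/\rho$ steps, with $\zeta$ small. While it is within $4\rho$ of $\bs(1/q)$, the total drift is $O(\zeta\rho)$. The martingale part has variance $O(\zeta/(n\rho))=O(\zeta\rho^2)$. By Doob's inequality, the chain stays within $4\rho$ with probability $1-O(\zeta)$.

\smallskip
\emph{A large enough gap grows.} Suppose that color $1$ leads all others by at least $x$, where $n^{-1/3}\le x\le\delta_1$. Run $C_1n/x$ steps, with $C_1$ large. Write each $z_i$ as the accumulated drift $\frac1n\sum(f_1-f_i)$ plus a remainder. By Azuma's inequality, with probability $1-Ce^{-cnx^3}$ all remainders oscillate by at most $0.01x$. We work on this event.

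While all the $z_i$ are at least $0.98x$, the bound~\eqref{eq:gap} shows that every $z_i\le1.17x$ has drift at least $cx^2/n$ per step. So no $z_i$ can be the first to fall from $x$ to below $0.98x$. If $C_1$ is large, each $z_i$ must exceed $1.17x$ at some time. After that it cannot fall below $1.1x$. Thus the top gap ends up at least $1.1x$.

Iterate this with $x,1.1x,1.1^2x,\dots$, and sum the durations and the failure probabilities. We find that
\begin{equation}\label{eq:grow}
\Pr(\tau>Cn/x)\le Ce^{-cnx^3}\qquad\text{from any state with top gap at least }x .
\end{equation}
If $n^{1/3}(m_0-1/q)\to\infty$, then w.h.p.\ the initial top gap is at least $\rho$, and we are done.

\smallskip
\emph{Noise creates a gap.} Let $N=n^{1/3}$, and fix $x_0$ so large that the bound in~\eqref{eq:grow} is at most $1/2$ for $x=x_0/N$. We claim that, from any state, the top gap after $nN$ steps is at least $x_0/N$ with probability $\Omega(1)$. Given this,~\eqref{eq:grow} and the Markov property show that $\tau=O_P(n^{4/3})$, which finishes the proof.

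Consider a tilted chain. In each step, with probability $\zeta/N^2$, it gives the chosen vertex the currently leading color, and otherwise it makes the usual update. Here $\zeta$ is a large constant. Let
\[
\Upsilon(s)=\sum_ie^{-N(\max_ks_k-s_i)}-1 .
\]
If color $1$ leads in $s$, then $\Upsilon(s)=\sum_{i\ge2}e^{-Nz_i}$. For any $s'$, we have $\Upsilon(s')\le\sum_{i\ge2}e^{-N(s_1'-s_i')}$.

The probabilities $g_k$ are bounded away from $0$ and $1$. So by Lemma~\ref{lem:gap}, under the tilt the increment of $z_i$ has mean at least $(c\zeta N^{-2}-Cz_i^2)/n$, and it has size at most $2/n$. Expand the exponential, using $N^3=n$ and $\sup_{y\ge0}y^2e^{-y}<\infty$. For the tilted chain this gives
\[
\E[\Upsilon(S_{j+1})\mid S_j]\le\Big(1-\frac{c\zeta-C}{nN}\Big)\Upsilon(S_j)+\frac C{nN}.
\]
For large $\zeta$, the mean of $\Upsilon$ after $nN$ steps is at most $e^{-x_0}/2$. The event $E$ that the top gap is then at least $x_0/N$ has tilted probability at least $1/2$.

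The relative entropy of one tilted step with respect to an ordinary step is $O(\zeta^2N^{-4})$. Over $nN=N^4$ steps the total is $O(\zeta^2)$. The entropy inequality now gives $\frac12\log(1/\Pr(E))\le O(\zeta^2)+\log2$ for the original chain. This proves the claim.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:Potts} and~\ref{thm:profile}}

\begin{proof}[Proof of Theorem~\ref{thm:Potts}]
By Corollary~\ref{cor:sandwichP}, it suffices to find when the chain lies in $\cB_B^\pp$. Outside item 2, let $\pp$ be the equilibrium phase and $\gamma=\gamma_\pp$. Assume that $m_0$ converges.

If the limit is neither $m_*$ nor $m_\pp$, then Corollary~\ref{cor:arrive} applies from time $0$. It gives $\tmix(\epsilon)=\frac{n\log n}{2\gamma}+O(n)$, as claimed.

If $m_0\to m_\pp$, then $|S_0-s_\pp|=O_P(\langle m_0-m_\pp\rangle)$. The upper bound follows from~\eqref{eq:up}. The lower bound is vacuous unless $\sqrt n|m_0-m_\pp|\to\infty$. In that case it follows from~\eqref{eq:lin}, which gives
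\[
S_1(t)-m_\pp=e^{-\gamma t}(m_0-m_\pp)(1+o_P(1))+O_P(n^{-1/2}).
\]

If $m_0\to m_*$ and $\beta\ne q$, apply Lemma~\ref{lem:escape} and then Corollary~\ref{cor:arrive}. The two durations add up to $\hat T_\pp+O(1)$. In items 1 and 3, the chain selects the equilibrium phase with probability arbitrarily close to $1$. In item 2, we have $v=\frac14(1+1/\kappa)$, so $\Phi(\hat c_*/\sqrt v)=1-\hat\xi$. Thus each phase is selected with its equilibrium probability. By~\eqref{eq:gammas}, $\hat T_\dis=\hat T_\ord+O(1)$, and item 2 follows.

Finally, let $m_0\to1/q$ and $\beta=q$. Before the step $\tau$ of Lemma~\ref{lem:spin}, the chain is not in $\cB_B^\ord$, since the top gap of $s_\ord$ is at least $1/2$. At step $\tau$ the top gap is $\delta_1+O(1/n)$, so the largest coordinate is at most $0.6$. Hence $S_\tau$ lies in a permutation of $\mathcal K_{\delta_1}$. Apply Corollary~\ref{cor:arrive} from that step. Since $1/\rho\to\infty$, the $O(n)$ error is absorbed in $\Theta(n/\rho)$.
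\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $S'$ start from $\pi$ conditioned on a small neighborhood of $s_\pp$. Modulo color permutations, its law is within $o(1)$ of equilibrium at all times. Symmetrize $S_0$ over the permutations that fix $s_\pp$. At the times considered, both chains are w.h.p.\ near $s_\pp$. So $d$ is the distance between their laws, up to $o(1)$.

If $m_0=m_\pp$, then $\sqrt n(S_0-s_\pp)\Rightarrow\cN(0,\Gamma)$, and item 1 is Lemma~\ref{lem:OU}.

For item 2, let $T=\frac{\log n}{2\gamma}$ and fix $y>\max\{0,-x\}$. Before symmetrization, $\E|S^\perp(T-y)|^2=O(1/n)$ by~\eqref{eq:perp}, with a constant independent of $y$. Apply the fluid limit up to a constant time $t_1\ge y$, chosen so that
\[
e^{\gamma y}\,\big|e^{\gamma t_1}(m(t_1)-m_\pp)-A\big|\le1 .
\]
Then apply~\eqref{eq:lin} from time $t_1$. It follows that every subsequential limit of $\sqrt n(S(T-y)-s_\pp)$ has the form $Ae^{\gamma y}\mathbf e+Y'$, where $\E|Y'|$ is bounded independently of $y$.

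Run the Ornstein--Uhlenbeck process from this law for time $x+y$. Since $M\mathbf e=\gamma\mathbf e$, the resulting law converges in total variation to $\cN(Ae^{-\gamma x}\mathbf e,\Sigma)$ as $y\to\infty$. Symmetrizing and applying Lemma~\ref{lem:OU} completes the proof.
\end{proof}

\end{document}
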